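\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}\newcommand{\D}{\Delta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the sharp Ulyanov inequality]
{A short proof of the sharp Ulyanov inequality in $L_p(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 41A17, 41A63; Secondary 26A33, 46E35}
\keywords{Moduli of smoothness; Ulyanov and Jackson inequalities; entire functions of exponential type}

\begin{abstract}
We give a short proof of the sharp Ulyanov inequality of Kolomoitsev and Tikhonov for fractional moduli of smoothness on $\R^d$, for all $0<p<q\le\infty$ and with all limiting cases included. The argument rests on an estimate of one convolution kernel. The Jackson inequality in $L_p(\R^d)$, $0<p\le\infty$, which it requires, is proved directly as well.
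\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal of the paper}
Ulyanov inequalities bound the smoothness of a function in $L_q$ by its smoothness in $L_p$, $p<q$. Their general form on $\R^d$ is due to Kolomoitsev and Tikhonov \cite[Theorem~12 and Property~9]{KT}, and our aim is to simplify its proof.

The proof in \cite{KT} combines the classical Ulyanov inequality from \cite{DT} with the sharp Marchaud inequality (which uses Littlewood--Paley theory), Hardy's inequality, a growth estimate for moduli of smoothness, and the realization of $K$-functionals. The limiting cases require, in addition, a Besov space embedding, a multiplier theorem in $L_1$, and the Br\'ezis--Wainger inequality. For $p<1$ the Jackson inequality is deduced from a one-dimensional theorem on sampling series \cite{BRS}.

None of these results is assumed here. We recover a band-limited function, up to a low-frequency term, from its $d$ partial differences by convolution, and we apply Young's inequality. The powers and logarithms in the theorem, including the Br\'ezis--Wainger logarithm, all come from the size of one geometric sum. The only results quoted are the textbook inequalities of Nikol'skii, Young (strong and weak), and Gagliardo--Nirenberg.

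We write $F\lesssim G$ if $F\le CG$, where $C$ depends only on the dimension, the exponents, and the orders of the moduli; $F\asymp G$ denotes a two-sided estimate. We set $\bar p=\min(p,1)$, $a_+=\max(a,0)$, and $1/p+1/p'=1$ for $p\ge1$. Further, $q_1=q$ if $q<\infty$ and $q_1=1$ if $q=\infty$; the symbol $s_1$ is defined from $s$ in the same way.

Subsections~1.2 and~1.3 contain the definitions and the statements. Section~2 deals with entire functions, and the theorems are proved in Section~3.

\subsection{Definitions}
Let $\tau_hf=f(\cdot+h)$ and $\A_p=\N\cup((1/p-1)_+,\infty)$. For $f\in L_p=L_p(\R^d)$ and $\alpha\in\A_p$, put
$$
\D_h^\alpha=(I-\tau_h)^\alpha=\sum_{\nu=0}^\infty(-1)^\nu\binom\alpha\nu\tau_{\nu h},
\qquad
\w_\alpha(f,\delta)_p=\sup_{|h|\le\delta}\|\D_h^\alpha f\|_p .
$$
The difference used in \cite{KT} is a translate of $\D_{-h}^\alpha f$, so the moduli are the same. Since $\|\cdot\|_p^{\bar p}$ is subadditive and $\sum_\nu|\binom\alpha\nu|^{\bar p}<\infty$, we have
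\begin{equation}\label{triv}
\w_\alpha(f,\delta)_p\lesssim\|f\|_p .
\end{equation}
If $r>\alpha+1/p$ is an integer and $\lambda>0$ is fixed, then
\begin{equation}\label{order}
\w_r(f,\lambda\delta)_p\lesssim\w_r(f,\delta)_p\lesssim\w_\alpha(f,\delta)_p,
\end{equation}
because $\D_{nh}^r=(I+\tau_h+\dots+\tau_{(n-1)h})^r\D_h^r$ and $\D_h^r=\D_h^{r-\alpha}\D_h^\alpha$.

Let $\widehat f(\xi)=\F f(\xi)=\int f(x)e^{-i(x,\xi)}dx$. We denote by $\B_{\sigma,p}$ the space of bounded continuous $P\in L_p$ with $\operatorname{supp}\widehat P\subset\{|\xi|\le\sigma\}$. For $\alpha\in\A_p$, the operator $\D_h^\alpha$ maps $\B_{\sigma,p}$ into itself. Its symbol is $(1-e^{i(h,\xi)})^\alpha$, with the principal branch of the power.

\subsection{Main results}
For $0<p\le q\le\infty$, define $\theta$, $s$, and $\gamma_0$ by
\begin{equation}\label{exps}
\theta=d\Big(\frac1p-\frac1q\Big),\qquad
\frac1s=1+\frac1q-\frac1{\max(p,1)},\qquad
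\gamma_0=d\Big(1-\frac1s\Big).
\end{equation}
Thus $s=q$ if $p\le1$, $s=p'$ if $p>1$ and $q=\infty$, and always $\gamma_0=\theta-d(1/\bar p-1)$. Given $\alpha>0$, we call the value $\gamma=\gamma_0>0$ \emph{exceptional} in the following three cases:
\begin{itemize}
\item[(E1)] $1<p<q<\infty$;
\item[(E2)] $p\le1$, $q=\infty$, and $d=1$;
\item[(E3)] $p\le1$, $d\ge2$, $\gamma\ge1$, and $\alpha+\gamma\in\N$.
\end{itemize}
For $\gamma\ge0$ and $t\ge1$, set
$$
\eta(t)=t^{\theta-\gamma}\Lambda(t),\qquad
\Lambda(t)=\begin{cases}
t^{\gamma-\gamma_0},&\gamma>(\gamma_0)_+;\\
\ln^{1/s_1}(t+1),&\gamma=\gamma_0>0\text{ is not exceptional};\\
1,&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{U}{\sc (Sharp Ulyanov inequality).}
Let $0<p<q\le\infty$, $\alpha\in\A_q$, and let $\gamma,m\ge0$ satisfy $\alpha+\gamma,\,\alpha+m\in\A_p$. Then, for $f\in L_p(\R^d)$ and $\delta\in(0,1)$,
\begin{equation}\label{U1}
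\w_\alpha(f,\delta)_q\lesssim\delta^\alpha\|f\|_p
+\frac{\w_{\alpha+\gamma}(f,\delta)_p}{\delta^\gamma}\,\eta\Big(\frac1\delta\Big)
+\bigg(\int_0^\delta\Big(\frac{\w_{\alpha+m}(f,t)_p}{t^\theta}\Big)^{q_1}\frac{dt}t\bigg)^{\frac1{q_1}}
\end{equation}
and
\begin{equation}\label{U2}
\w_\alpha(f,\delta)_q\lesssim\delta^\alpha\|f\|_p
+\bigg(\int_0^\delta\Big(\frac{\w_{\alpha+\gamma}(f,t)_p}{t^\gamma}\,\eta\Big(\frac1t\Big)\Big)^{q_1}\frac{dt}t\bigg)^{\frac1{q_1}}.
\end{equation}
A finite right-hand side implies $f\in L_q$. If $\Lambda\equiv1$, both inequalities hold without the term $\delta^\alpha\|f\|_p$.
\end{theorem}

Inequalities \eqref{U1} and \eqref{U2} are Theorem~12 and Property~9 of \cite{KT}. Substituting \eqref{exps} shows that $\eta$ is the function given there by two tables, and that $\Lambda\equiv1$ in exactly the cases where $\delta^\alpha\|f\|_p$ is dropped there. The case $\gamma=0$ goes back to Ulyanov \cite{Ul}; see \cite{DT} for all $0<p<q\le\infty$. Case (E1) is due to Simonov and Tikhonov \cite{ST} and to Trebels \cite{Tr}, and the periodic version of the theorem is in \cite{KTm}. An approach through Holmstedt's formulas, for Banach function spaces, is developed in \cite{GOTT}.

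\begin{remark}
The additional assumption $m-\gamma\in\A_p$ made in \cite{KT} is not needed. The condition on $\alpha$ is printed there as $\alpha\in\N\cup((1-1/q)_+,\infty)$. For $q\ge1$ this range is contained in ours. For $q<1$ it must be read as $\alpha\in\A_q$, as in \cite[Lemma~10]{KT}. Indeed, if $f$ is a smooth bump whose support has diameter less than $|h|$, then $\|\D_h^\alpha f\|_q^q=\|f\|_q^q\sum_\nu|\binom\alpha\nu|^q$, which is infinite for $\alpha\notin\A_q$.
\end{remark}

\begin{theorem}\label{J}{\sc (Jackson inequality).}
Let $0<p\le\infty$, $\alpha\in\A_p$, and $\sigma>0$. For every $f\in L_p(\R^d)$ there is $P\in\B_{\sigma,p}$ such that
$\|f-P\|_p\lesssim\w_\alpha(f,1/\sigma)_p$.
\end{theorem}

This is classical for $p\ge1$. For $p<1$ it is due to Taberski \cite{Ta} when $d=1$ and $\alpha\in\N$, and to \cite[Property~12]{KT} in general. As in \cite{BRS,KT}, we average a sampling series over shifts of the lattice. We estimate its error by an absorption argument modelled on Whitney's work on bounded differences \cite{Wh}; for Whitney's method in $L_p$, see Storozhenko and Kryakin \cite{SK}.

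\section{Inequalities for entire functions}

\subsection{Basic tools}
We quote the following facts, in which $\theta$ and $s$ are given by \eqref{exps} and $\|g\|_{\dot W_p^r}=\sum_{|\nu|=r}\|D^\nu g\|_p$.

\emph{Nikol'skii's inequality} \cite[1.3.2, 1.4.1]{Tri}: for $0<p\le q\le\infty$,
\begin{equation}\label{Nik}
\|P\|_q\lesssim\sigma^\theta\|P\|_p,\qquad P\in\B_{\sigma,p}.
\end{equation}

\emph{Young's inequalities} \cite[1.2, 1.4]{Gr}: $\|L*g\|_q\le\|L\|_s\|g\|_p$ for $1\le p\le q\le\infty$. If $1<p<q<\infty$, then also
\begin{equation}\label{weak}
\|L*g\|_q\lesssim\|g\|_p\,\sup_{\lambda>0}\lambda\,|\{|L|>\lambda\}|^{1/s}.
\end{equation}

\emph{The Gagliardo--Nirenberg inequality} \cite[pp.~129--130]{St}: for $d\ge2$,
\begin{equation}\label{GN}
\|g\|_{d'}\lesssim\|g\|_{\dot W_1^1},\qquad g\in W_1^1(\R^d).
\end{equation}

It is well known (cf.\ \cite[1.5.1]{Tri}) that for band-limited functions Young's inequality extends to all $0<p\le q\le\infty$:
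\begin{equation}\label{Young}
\|L*g\|_q\lesssim\|L\|_s\|g\|_p,\qquad L\in\B_{2,s},\quad g\in\B_{2,p}.
\end{equation}
Indeed, if $p<1\le q$, use $\|g\|_1\lesssim\|g\|_p$. If $q<1$, then \eqref{Nik} applied to $L(x-\cdot)g\in\B_{4,q}$ gives $|L*g(x)|^q\lesssim\int|L(x-y)g(y)|^qdy$. Integrate in $x$ and use $\|g\|_q\lesssim\|g\|_p$. Note that $s=\bar p$ when $p=q$.

Fix an integer $N>d/\bar p$ and a function $v\in C^\infty(\R^d)$ with $v=1$ for $|\xi|\le3/2$ and $v=0$ for $|\xi|\ge2$. Integration by parts shows that, for $\phi\in C^N$ supported in $\{|\xi|\le2\}$,
\begin{equation}\label{decay}
\|\F^{-1}\phi\|_u\lesssim\big\|(1+|x|)^{-N}\big\|_u\,\|\phi\|_{C^N}\lesssim\|\phi\|_{C^N},\qquad \bar p\le u\le\infty .
\end{equation}
All operators below are convolutions with finite measures. Two such operators coincide on $\B_{1,p}$ if their symbols coincide for $|\xi|\le3/2$.

Both theorems use the following device for dividing by differences. For every $\beta>0$ there are $2\pi$-periodic functions $g_1,\dots,g_d\in C^N(\R^d\setminus2\pi\Z^d)$ such that
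\begin{equation}\label{div}
\sum_{j=1}^dg_j(\xi)(1-e^{i\xi_j})^\beta=1,\qquad
|D^\nu g_j(\xi)|\lesssim|\xi|^{-\beta-|\nu|}
\end{equation}
for $\xi\in[-\pi,\pi]^d\setminus\{0\}$ and $|\nu|\le N$. To see this, take an integer $l>(\beta+N)/2$ and put
$$
g_j(\xi)=\frac{|1-e^{i\xi_j}|^{2l}(1-e^{i\xi_j})^{-\beta}}{\sum_{k=1}^d|1-e^{i\xi_k}|^{2l}} .
$$
The numerator, extended by zero where $e^{i\xi_j}=1$, is of class $C^N$, and its derivatives of order $n\le N$ are $O(|\xi|^{2l-\beta-n})$. The denominator is $\asymp|\xi|^{2l}$ on the cube, and its derivatives of order $n\le N$ are $O(|\xi|^{2l-n})$.

\subsection{Inequalities of Stechkin and Ulyanov type}
The two lemmas of this subsection are known in substance, see \cite[Theorem~3.1]{KTm} and \cite[Lemma~4.2]{DT}. We prove them in the form we need.

\begin{lemma}\label{St}
Let $0<p\le\infty$, $\alpha\in\A_p$, $P\in\B_{1,p}$, $|\zeta|=1$, and $0<t\le1$. Then
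\begin{equation}\label{St1}
\|\D_{t\zeta}^\alpha P\|_p\asymp t^\alpha\|\D_\zeta^\alpha P\|_p .
\end{equation}
\end{lemma}

\begin{proof}
For $|u|\le2$ we have $(1-e^{iu})^\alpha=(-iu)^\alpha\rho(u)$, where $\rho(u)=e^{i\alpha u/2}\big(\frac{\sin(u/2)}{u/2}\big)^\alpha$ is smooth and has no zeros. Hence each of the functions $t^{-\alpha}\D_{t\zeta}^\alpha P$ and $\D_\zeta^\alpha P$ is obtained from the other by one of the multipliers
$v(\xi)\big(\rho(t(\zeta,\xi))/\rho((\zeta,\xi))\big)^{\pm1}$.
These are bounded in $C^N$ uniformly in $t$ and $\zeta$, so \eqref{decay} and \eqref{Young} apply.
\end{proof}

By \eqref{triv}, \eqref{St1}, and a dilation, we get Bernstein's inequality
\begin{equation}\label{Bern}
\w_\alpha(P,1)_p\lesssim\sigma^\alpha\|P\|_p,\qquad P\in\B_{\sigma,p},\quad\sigma>0
\end{equation}
(for $\sigma>1$, \eqref{triv} suffices). Moreover,
\begin{equation}\label{Sob}
\w_r(P,1)_p\asymp\|P\|_{\dot W_p^r},\qquad P\in\B_{1,p},\quad r\in\N,\quad 1\le p\le\infty .
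\end{equation}
Here $\lesssim$ follows by writing a difference as an integral of a derivative. Conversely, letting $t\to0$ in \eqref{St1} gives $\|(\partial/\partial\zeta)^rP\|_p\lesssim\|\D_\zeta^rP\|_p$, and every $D^\nu$ with $|\nu|=r$ is a linear combination of operators $(\partial/\partial\zeta)^r$.

\begin{lemma}\label{sum}
Let $0<p<q\le\infty$, and let $Q_k\in\B_{2^k,p}$, $k\in\Z$, with only finitely many $Q_k\ne0$. Then
$$
\Big\|\sum_kQ_k\Big\|_q\lesssim\Big(\sum_ka_k^{q_1}\Big)^{1/q_1},\qquad a_k=2^{k\theta}\|Q_k\|_p .
$$
\end{lemma}

\begin{proof}
By \eqref{Nik}, $\|Q_k\|_b\lesssim2^{kd(1/q-1/b)}a_k$ for $b\ge p$. If $q\le1$ or $q=\infty$, take $b=q$ and use the triangle inequality. Otherwise choose $b$ with $\max(p,1)<b<q$, and put $c=(q-1)b'>q$, $\varepsilon=d(1/q-1/c)>0$, and $S_k=\sum_{j\le k}|Q_j|$. Then
$$
\|S_k\|_c\lesssim2^{k\varepsilon}\tilde a_k,\qquad\text{where}\quad\tilde a_k=\sum_{j\le k}2^{-(k-j)\varepsilon}a_j .
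$$
We have $S_k^q-S_{k-1}^q\le q|Q_k|S_k^{q-1}$ and $d(1/q-1/b)+(q-1)\varepsilon=0$. Therefore, by H\"older's inequality,
$$
\Big\|\sum_kQ_k\Big\|_q^q\le q\sum_k\|Q_k\|_b\|S_k\|_c^{q-1}\lesssim\sum_ka_k\tilde a_k^{q-1}\lesssim\sum_ka_k^q ,
$$
since $\|\tilde a\|_{\ell_q}\lesssim\|a\|_{\ell_q}$.
\end{proof}

\subsection{A Hardy--Littlewood--Nikol'skii inequality}
The next lemma is the core of the proof.

\begin{lemma}\label{HLN}
Let $0<p<q\le\infty$, $\alpha\in\A_q$, $\gamma\ge0$, and $\beta=\alpha+\gamma\in\A_p$. Then, for $P\in\B_{1,p}$ and $T\ge1$,
\begin{equation}\label{HLN1}
\w_\alpha(P,1)_q\lesssim T^{-\alpha-\theta}\|P\|_p+\Lambda(T)\,\w_\beta(P,1)_p .
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma=0$, apply \eqref{Nik} to $\D_h^\alpha P$. Let $\gamma>0$, and choose $n\in\N$ with $2^{n-1}\le T<2^n$. With $g_j$ from \eqref{div}, define
$$
\widehat{G_{j,k}}(\xi)=\big(v(2^k\xi)-v(2^{k+1}\xi)\big)g_j(\xi),\qquad G_j=\sum_{k=0}^{n-1}G_{j,k}.
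$$
The function $\widehat{G_{j,k}}(2^{-k}\xi)$ is supported in $\{3/4\le|\xi|\le2\}$, and its $C^N$ norm is $\lesssim2^{k\beta}$. By \eqref{decay} and a dilation,
\begin{equation}\label{G}
\|G_{j,k}\|_u\lesssim2^{k(\beta-d+d/u)},\qquad\bar p\le u\le\infty .
\end{equation}
Since $\sum_j\widehat{G_j}(\xi)(1-e^{i\xi_j})^\beta=v(\xi)-v(2^n\xi)$, we obtain the representation
\begin{equation}\label{rep}
P=R+\sum_{j=1}^dG_j*\D_{e_j}^\beta P,\qquad R=\F^{-1}[v(2^n\cdot)]*P,
\end{equation}
where $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\emph{The low frequencies.} By \eqref{G}, $\|G_j\|_{\bar p}\lesssim2^{n(\beta+\theta-\gamma_0)}$. Hence \eqref{rep} and \eqref{Young}, with both exponents equal to $p$, give
$$
\|R\|_p\lesssim\|P\|_p+2^{n(\beta+\theta-\gamma_0)}\w_\beta(P,1)_p .
$$
As $R\in\B_{2^{1-n},p}$, it follows from \eqref{Bern} and \eqref{Nik} that
$$
\w_\alpha(R,1)_q\lesssim2^{-n(\alpha+\theta)}\|R\|_p
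\lesssim T^{-\alpha-\theta}\|P\|_p+T^{\gamma-\gamma_0}\w_\beta(P,1)_p .
$$
This is the required bound, because $T^{\gamma-\gamma_0}\lesssim\Lambda(T)$.

\emph{The kernel.} Fix $j$ and $|h|\le1$, and put $L=\D_h^\alpha G_j$ and $L_k=\D_h^\alpha G_{j,k}$. By \eqref{rep}, it remains to show that
\begin{equation}\label{goal}
\|L*\D_{e_j}^\beta P\|_q\lesssim\Lambda(T)\,\w_\beta(P,1)_p .
\end{equation}
The spectrum of $G_{j,k}$ lies in $\{|\xi|\le2^{1-k}\}$, and $\alpha\in\A_u$ for $u\ge\bar q$. Thus \eqref{Bern} and \eqref{G} yield
\begin{equation}\label{L}
\|L_k\|_u\lesssim2^{k(\gamma-d+d/u)},\qquad\bar q\le u\le\infty .
\end{equation}
If $s\le1$, then $s=q$ and we sum \eqref{L} with $u=s$. If $s>1$, we use \eqref{L} with $u=1$ and Lemma~\ref{sum} for the pair $(1,s)$. In both cases,
\begin{equation}\label{geom}
\|L\|_s\lesssim\bigg(\sum_{k=0}^{n-1}2^{k(\gamma-\gamma_0)s_1}\bigg)^{1/s_1}.
\end{equation}
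The right-hand side is of order $1$, $\ln^{1/s_1}(T+1)$, or $T^{\gamma-\gamma_0}$ according as $\gamma<\gamma_0$, $\gamma=\gamma_0$, or $\gamma>\gamma_0$. So \eqref{Young} gives \eqref{goal}, and the lemma is proved unless $\gamma$ is exceptional. In the exceptional cases we have to remove the logarithm.

\emph{Case} (E1). Here $1<s<\infty$, and \eqref{L} gives $\|L_k\|_\infty\lesssim2^{-kd/s}$ and $\|L_k\|_1\lesssim2^{k\gamma}$. Let $\lambda>0$. For a small constant $c>0$, the terms $L_k$ with $2^{-kd/s}\le c\lambda$ add up to at most $\lambda/2$ in absolute value. The sum of the other terms has $L_1$ norm $\lesssim\lambda^{-\gamma s/d}=\lambda^{1-s}$. By Chebyshev's inequality, $|\{|L|>\lambda\}|\lesssim\lambda^{-s}$, and \eqref{goal} follows from \eqref{weak}.

In the two remaining cases we argue as in \cite{KT}. By \eqref{Nik}, $P\in\B_{1,1}$ and $\w_\beta(P,1)_1\lesssim\w_\beta(P,1)_p$, so it suffices to prove that $\w_\alpha(P,1)_q\lesssim\w_\beta(P,1)_1$. All derivatives of $P$ are integrable by \eqref{Sob}. We use the elementary bound $\|g\|_\infty\le\|\partial_1\cdots\partial_dg\|_1$ for $g\in W_1^d(\R^d)$.

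\emph{Case} (E2). Here $\gamma=1$. For $0<|h|\le1$ and $\zeta=h/|h|$, inequality \eqref{St1} and its limiting form for first differences give
$$
\|\D_h^\alpha P\|_\infty\lesssim\|\D_\zeta^\alpha P\|_\infty\le\|(\D_\zeta^\alpha P)'\|_1\lesssim\|\D_\zeta^{\alpha+1}P\|_1 .
$$

\emph{Case} (E3). If $q=\infty$, then $\alpha=\beta-d\in\N$, and by \eqref{Sob}
$$
\w_\alpha(P,1)_\infty\lesssim\|P\|_{\dot W_\infty^\alpha}\lesssim\|P\|_{\dot W_1^\beta}\lesssim\w_\beta(P,1)_1 .
$$
If $q<\infty$, then $\beta-1\in\N$, and by \eqref{Sob} and \eqref{GN}
$$
\w_{\beta-1}(P,1)_{d'}\lesssim\|P\|_{\dot W_{d'}^{\beta-1}}\lesssim\|P\|_{\dot W_1^\beta}\lesssim\w_\beta(P,1)_1 .
$$
For $\gamma=1$ this is the claim, since then $q=d'$. For $\gamma>1$ we have $1<d'<q$ and $\gamma-1=d(1/d'-1/q)$. Case (E1) for the pair $(d',q)$, with $T\to\infty$, gives $\w_\alpha(P,1)_q\lesssim\w_{\beta-1}(P,1)_{d'}$, which completes the proof.
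\end{proof}

\section{Proofs of Theorems~\ref{U} and~\ref{J}}

Theorem~\ref{U} is derived from Theorem~\ref{J} and Lemmas~\ref{St}--\ref{HLN}. The proof of Theorem~\ref{J} is independent of these lemmas; from Section~2 it uses only \eqref{div}.

\subsection*{Proof of Theorem~\ref{U}}
Put $\beta=\alpha+\gamma$ and $F=f(\delta\,\cdot)$. We may assume that
$$
I=\bigg(\int_0^1\big(t^{-\theta}\w_{\alpha+m}(F,t)_p\big)^{q_1}\frac{dt}t\bigg)^{1/q_1}<\infty .
$$
Take an integer $r>\max(\beta,\alpha+m)+1/p$. By Theorem~\ref{J}, there are $P_k\in\B_{2^k,p}$, $k\ge0$, with $\|F-P_k\|_p\lesssim\w_r(F,2^{-k})_p$. By \eqref{order},
$$
\|F-P_k\|_p\lesssim\w_{\alpha+m}(F,2^{-k-1})_p,\qquad
\|F-P_0\|_p\lesssim\w_\beta(F,1/2)_p .
$$
The first estimate gives $\sum_k(2^{k\theta}\|F-P_k\|_p)^{q_1}\lesssim I^{q_1}$; in particular, $P_k\to F$ in $L_p$. Applying Lemma~\ref{sum} to the differences $P_k-P_{k-1}$ and passing to an a.e.\ convergent subsequence, we get $\|F-P_0\|_q\lesssim I$. Hence $F\in L_q$. The second estimate, \eqref{triv}, and \eqref{St1} give $\|P_0\|_p\lesssim\|F\|_p$ and
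$$
\w_\beta(P_0,1)_p\lesssim\w_\beta(P_0,1/2)_p\lesssim\w_\beta(F,1/2)_p .
$$
Therefore, by Lemma~\ref{HLN}, for every $T\ge1$,
$$
\w_\alpha(F,1)_q\lesssim\w_\alpha(P_0,1)_q+\|F-P_0\|_q
\lesssim T^{-\alpha-\theta}\|F\|_p+\Lambda(T)\,\w_\beta(F,1/2)_p+I .
$$
In terms of $f$, this reads
\begin{equation}\label{final}
\begin{split}
\w_\alpha(f,\delta)_q\lesssim{}&\delta^{-\theta}T^{-\alpha-\theta}\|f\|_p
+\delta^{-\theta}\Lambda(T)\,\w_\beta(f,\delta/2)_p\\
&+\bigg(\int_0^\delta\big(t^{-\theta}\w_{\alpha+m}(f,t)_p\big)^{q_1}\frac{dt}t\bigg)^{1/q_1}.
\end{split}
\end{equation}
The choice $T=1/\delta$ gives \eqref{U1}. If $\Lambda\equiv1$, we let $T\to\infty$ instead, and the first term disappears.

To obtain \eqref{U2}, take $m=\gamma$ in \eqref{final}. The function $t^{-\gamma}\eta(1/t)=t^{-\theta}\Lambda(1/t)$ is decreasing and $\gtrsim t^{-\theta}$ on $(0,1)$. So the last term in \eqref{final} is bounded by the integral in \eqref{U2}, and the middle term is bounded by the part of that integral over $[\delta/2,\delta]$.\hfill$\square$

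\subsection*{Proof of Theorem~\ref{J}}
Fix an integer $\beta>\alpha+1/p$. By dilation and \eqref{order}, it is enough to find $P\in\B_{4\sqrt d,\,p}$ with $\|f-P\|_p\lesssim\w_\beta(f,1)_p$.

For a $2\pi$-periodic function $\mu(\xi)=\sum_{k\in\Z^d}b_ke^{i(k,\xi)}$ of class $C^N$, write $\mu(D)=\sum_kb_k\tau_k$. Since $|b_k|\lesssim\|\mu\|_{C^N}(1+|k|)^{-N}$ and $N\bar p>d$, we have
\begin{equation}\label{per}
\|\mu(D)f\|_p\lesssim\|\mu\|_{C^N}\|f\|_p .
\end{equation}

Choose $\varphi\in C_c^\infty((-4,4)^d)$ with $\sum_{l\in\Z^d}\varphi(\xi+2\pi l)=1$, and let $K=\F^{-1}\varphi$. By Poisson's formula, for $t\in\R^d$,
$$
m_t(\xi):=\sum_{k\in\Z^d}K(t-k)e^{i(k,\xi)}=\sum_{l\in\Z^d}\varphi(\xi+2\pi l)e^{i(t,\xi+2\pi l)} .
$$
Thus $m_t(\xi)$ is smooth in $(t,\xi)$, $m_0\equiv1$, and $m_t(\xi)=e^{i(t,\xi)}$ for $|\xi|\le2$. The operators $A_t=\tau_t-m_t(D)$ satisfy $A_0=0$ and $A_{t+k}=\tau_kA_t$ for $k\in\Z^d$. Hence, with $\Omega=[0,1]^d$,
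$$
M:=\sup_{t\in\R^d}\|A_tf\|_p=\sup_{t\in\Omega}\|A_tf\|_p ,
$$
and $M<\infty$ by \eqref{per}. We claim that
\begin{equation}\label{M}
M\lesssim\w_\beta(f,1)_p .
\end{equation}

Fix an integer $r>\beta+N$. Let $\ell_0,\dots,\ell_{r-1}$ be the Lagrange basis polynomials for the nodes $0,\dots,r-1$. As $\ell_j(0)=0$ for $j\ge1$, we can fix $n\in\N$ so large that the numbers $c_j=\ell_j(1/n)$ satisfy $\sum_{j\ge1}|c_j|^{\bar p}\le1/2$. Every polynomial $w$ of degree less than $r$ satisfies $w(1)=\sum_jc_jw(jn)$. Taking $w(x)=x(x-1)\cdots(x-\nu+1)$ for $0\le\nu<r$, we see that $z-\sum_jc_jz^{jn}$ vanishes to order $r$ at $z=1$, that is,
$$
z-\sum_{j=0}^{r-1}c_jz^{jn}=W(z)(1-z)^r
$$
for some polynomial $W$. Substituting $z=\tau_t$ and using $A_0=0$, we obtain
\begin{equation}\label{Wh}
A_t=\sum_{j=1}^{r-1}c_jA_{jnt}+W(\tau_t)\D_t^r-\mu_t(D),\qquad
\mu_t:=m_t-\sum_{j=0}^{r-1}c_jm_{jnt}.
\end{equation}

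Let $t\in\Omega$. By \eqref{order}, $\|W(\tau_t)\D_t^rf\|_p\lesssim\w_\beta(f,1)_p$. Next, $\mu_t(\xi)=W(e^{i(t,\xi)})(1-e^{i(t,\xi)})^r$ for $|\xi|\le2$, so $\mu_t$ vanishes to order $r$ at the origin. By \eqref{div},
$$
|D^\nu(\mu_tg_j)(\xi)|\lesssim|\xi|^{r-\beta-|\nu|},\qquad\xi\in[-\pi,\pi]^d\setminus\{0\},\quad|\nu|\le N .
$$
Since $r>\beta+N$, the periodic functions $\mu_tg_j$, extended by zero to $2\pi\Z^d$, are bounded in $C^N$ uniformly in $t\in\Omega$. By \eqref{div} and \eqref{per},
$$
\|\mu_t(D)f\|_p=\bigg\|\sum_{j=1}^d(\mu_tg_j)(D)\,\D_{e_j}^\beta f\bigg\|_p\lesssim\w_\beta(f,1)_p .
$$
Now \eqref{Wh} gives $M^{\bar p}\le\frac12M^{\bar p}+C\,\w_\beta(f,1)_p^{\bar p}$, which proves \eqref{M}.

Finally, consider the sampling series
$$
V_y(x)=\sum_{k\in\Z^d}f(y+k)K(x-y-k).
$$
For a.e.\ $y$ the sequence $\{f(y+k)\}_k$ is bounded, and then $V_y$ is a bounded continuous function with spectrum in $(-4,4)^d$. For $k\in\Z^d$ we have $V_{y+k}=V_y$, whence $(f-V_y)(y+k+t)=A_tf(y+k)$. If $p<\infty$, it follows that
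$$
\int_\Omega\|f-V_y\|_p^p\,dy
=\int_\Omega\sum_{k\in\Z^d}\int_\Omega|A_tf(y+k)|^p\,dt\,dy
=\int_\Omega\|A_tf\|_p^p\,dt\le M^p .
$$
So $\|f-V_y\|_p\le M$ for all $y$ in a set of positive measure. If $p=\infty$, then $|A_tf(y)|\le M$ for a.e.\ $(t,y)$, and the same bound holds for a.e.\ $y$. By \eqref{M}, $P=V_y$ with such a $y$ is the required function.\hfill$\square$

\end{document}
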